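# Hanlon's conjecture for Jack polynomials with a short second row

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Schur function $s_\lambda$ can be read off from the Young symmetrizer. Let $R_\lambda$ and $C_\lambda$ be the groups of permutations of the boxes of $\lambda$ which preserve each row and each column, respectively. In 1988 Hanlon [H] conjectured that the same sum, with a power of $\alpha$ attached to each term, gives the Jack polynomial. That is, there should be a function $f:R_\lambda\times C_\lambda\to\mathbb N$ such that

$$J_\lambda^{(\alpha)}=\sum_{\sigma\in R_\lambda,\ \tau\in C_\lambda}\operatorname{sgn}(\tau)\,\alpha^{f(\sigma,\tau)}\,p_{\operatorname{type}(\sigma\tau)}.\tag{1}$$

The formula leaves little room. For instance, the coefficient of $p_2^2$ in $J^{(\alpha)}_{(2,2)}$ is $\alpha^2+\alpha+1$, and exactly three pairs $(\sigma,\tau)$ are available to produce it.

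Hanlon proved (1) for hooks, and several other power sum expansions have been found since. Féray and Śniady [FS] treated $\alpha=2$ by means of pair partitions. Haglund and Wilson [HW] derived an expansion from the formula of Knop and Sahi [KS], and proposed it as a route to (1). Ben Dali and Dołęga [BD] expanded $J_\lambda^{(\alpha)}$ as a sum over maps, orientable or not, whose edges are labelled by boxes with repetitions allowed. Ben Dali [B] conjectured a version without repetitions, which is a non-orientable counterpart of (1), and proved it for two-column shapes. These sums run over other objects, and they do not yield (1).

We prove that **Hanlon's conjecture holds whenever the second row or the second column of $\lambda$ has at most three boxes**. Equivalently, it holds whenever $\lambda$ does not contain $(4,4,2,2)$. This covers all partitions with at most three rows or at most three columns, and all partitions of size at most $11$. We do not prove the conjecture for arbitrary $\lambda$, and we obtain the existence of $f$ rather than a formula for it.

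The conjecture amounts to an inequality. One side is computed by iterating an $\alpha$-deformation of Cayley's operator $\det(\partial/\partial Z_{ij})$, and the other by iterating the permanent $\operatorname{per}(\partial/\partial Z_{ij})$. The difficulty is that the deformed operator is defined only on functions of the eigenvalues of $Z$, whereas the permanent does not preserve such functions. For $3\times3$ matrices we extend the deformed operator to all polynomials invariant under $GL_2$, and write it in terms of two commuting pieces. We then show that the new piece merely attaches the weights $1,\alpha,\alpha^2$ to parts of a Leibniz expansion.

The use of Cayley operators to extract spherical polynomials is familiar from the analysis of symmetric cones [FK]. Our commutation proof relies on the operators of Bargmann and Todorov [BT] on the light cone.

Section 2 collects the facts that we quote, and Section 3 reformulates the conjecture. The extension of the Cayley operator is constructed in Section 4. Sections 5 and 6 compare it with the permanent, and the main theorem is deduced in Section 7.

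## 2. Preliminaries

Our notation for symmetric functions is that of [M], except that $\zeta_\rho$ denotes the order of the centralizer of a permutation of type $\rho$. Throughout, $\lambda$ and $\rho$ are partitions of the same integer, and $[m]=\{1,\dots,m\}$.

Inequalities between polynomials are meant coefficientwise. If $f$ is a polynomial in $\alpha$ and possibly other variables, then $\|f\|$ is obtained by replacing each coefficient by its absolute value and then setting $\alpha=1$.

2.1. *Jack polynomials.* We have $J^{(\alpha)}_\lambda=c_\lambda P^{(\alpha)}_\lambda$, where

$$c_\lambda=\prod_{(i,j)\in\lambda}\big(\alpha(\lambda_i-j)+\lambda'_j-i+1\big).$$

Write $J_\lambda^{(\alpha)}=\sum_\rho\theta^\lambda_\rho(\alpha)\,p_\rho$. By [KS], the coefficients of $J^{(\alpha)}_\lambda$ in the augmented monomial basis lie in $\mathbb Z[\alpha]$. Hence so do the $\theta^\lambda_\rho$. From [M, VI.10] we need the identities

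$$\theta^{\lambda}_\rho(\alpha)=(-\alpha)^{|\rho|-\ell(\rho)}\,\theta^{\lambda'}_\rho(1/\alpha),\tag{2}$$

$$\sum_\mu P^{(\alpha)}_\mu(x)\,P^{(1/\alpha)}_{\mu'}(z)=\prod_{i,j}(1+x_iz_j)=\sum_\rho(-1)^{|\rho|-\ell(\rho)}\zeta_\rho^{-1}p_\rho(x)\,p_\rho(z).\tag{3}$$

We also use the classical fact that (1) is true at $\alpha=1$ [H, (1.1)].

2.2. *Cayley operators.* Let $\mathcal V=\prod_{i<j}(z_i-z_j)$ be the Vandermonde product in $m$ variables, and put $\partial_I=\prod_{i\in I}\partial/\partial z_i$. Define

$$D_m=\sum_{I\subseteq[m]}\alpha^{m-|I|}\,\frac{\partial_{[m]\setminus I}\mathcal V}{\mathcal V}\,\partial_I .\tag{4}$$

Expanding by rows shows that $z_1\cdots z_m D_m=\mathcal V^{-1}\det\big(z_i^{m-j}(z_i\partial_i+(m-j)\alpha)\big)$. This is a Sekiguchi operator ([Se], [M, VI.3–4]), and its known eigenvalues give

$$D_mP^{(1/\alpha)}_\kappa=\prod_{j=1}^m\big(\kappa_j+(m-j)\alpha\big)\,P^{(1/\alpha)}_{\kappa-(1^m)}\qquad(\ell(\kappa)\le m).\tag{5}$$

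The right side is zero if $\kappa_m=0$.

2.3. *Matrices.* We identify symmetric polynomials in $z_1,\dots,z_m$ with conjugation invariant polynomials in an $m\times m$ matrix $Z$. Thus $p_k=\operatorname{tr}Z^k$. We write $f|_k$ for the result of setting all entries outside the upper left $k\times k$ block equal to zero.

Let $\operatorname{Det}_m$ and $\operatorname{Per}_m$ be the determinant and the permanent of $(\partial/\partial Z_{ij})_{i,j\le m}$. Harish-Chandra's formula for radial parts [HC] says that $\operatorname{Det}_m$ acts on invariant polynomials as $\mathcal V^{-1}\partial_{[m]}\mathcal V$. This is $D_m$ at $\alpha=1$.

## 3. Determinants and permanents

*Definition.* Let $N^\lambda_\rho$ be the number of pairs $(\sigma,\tau)\in R_\lambda\times C_\lambda$ such that $\sigma\tau$ has type $\rho$.

3.1. LEMMA. *Hanlon's conjecture holds for $\lambda$ if and only if $\|\theta^\lambda_\rho\|\le N^\lambda_\rho$ for all $\rho$. It holds for $\lambda$ if and only if it holds for $\lambda'$.*

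*Proof.* The inequality is clearly necessary. Conversely, write $N^\lambda_\rho=N^++N^-$ according to the sign of $\tau$. Write $\theta^\lambda_\rho=\theta^+-\theta^-$, where $\theta^\pm\in\mathbb N[\alpha]$ have no monomial in common. The case $\alpha=1$ of (1) shows that the integers $N^+-\theta^+(1)$ and $N^--\theta^-(1)$ are equal, and the inequality says that they are nonnegative. We distribute the monomials of $\theta^\pm$ among the pairs of sign $\pm$, and put $f=0$ on the remaining pairs, which then cancel.

The last assertion follows from (2) and $N^{\lambda'}_\rho=N^\lambda_\rho$. □

In a product of operators $D_m$ or $\operatorname{Per}_m$, we always restrict the argument to the $m\times m$ block before applying the operator with index $m$.

3.2. PROPOSITION. *If $\lambda$ has length $\ell$, then*

$$\zeta_\rho\,\theta^\lambda_\rho=\pm D_{\lambda_\ell}\cdots D_{\lambda_1}\,p_\rho,\qquad \zeta_\rho\,N^\lambda_\rho=\operatorname{Per}_{\lambda_\ell}\cdots\operatorname{Per}_{\lambda_1}\,p_\rho .$$

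*Proof.* Let $|\mu|=|\lambda|$. By (5), the operator $D_{\lambda_\ell}\cdots D_{\lambda_1}$ kills $P^{(1/\alpha)}_{\mu'}$ unless $\mu=\lambda$, in which case the result is $c_\lambda$. Applying it to the part of (3) of degree $|\lambda|$ gives the first formula.

For the second, fix a permutation $\pi$ of $[n]$ of type $\rho$, where $n=|\lambda|$. Then

$$p_\rho=\sum_{\gamma:[n]\to[\lambda_1]}\ \prod_k Z_{\gamma(k),\gamma(\pi k)}.$$

So the right side counts pairs of maps $r:[n]\to[\ell]$ and $\gamma$ such that both $\gamma$ and $\gamma\pi$ send each $r^{-1}(i)$ bijectively onto $[\lambda_i]$. For such a pair, $\phi=(r,\gamma)$ and $\psi=(r,\gamma\pi)$ are bijections from $[n]$ to the boxes of $\lambda$. Moreover $\sigma=\psi\phi^{-1}$ lies in $R_\lambda$, $\tau=\phi\pi\psi^{-1}$ lies in $C_\lambda$, and $\tau\sigma=\phi\pi\phi^{-1}$. Conversely, each $(\sigma,\tau)$ counted by $N^\lambda_\rho$ arises from exactly the $\zeta_\rho$ bijections $\phi$ which satisfy this last equation. □

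The first operator in the product is easy to handle. Regard the $|\rho|$ occurrences of $Z$ in $p_\rho=\prod_i\operatorname{tr}Z^{\rho_i}$ as distinct. For a set $K$ of $m$ occurrences, let $W_K$ be the part of the Leibniz expansion of $\operatorname{Det}_mp_\rho$ in which exactly these are differentiated. Each $W_K$ is conjugation invariant. Let $k(K)$ be the number of traces which meet $K$.

3.3. LEMMA. *We have $D_mp_\rho=\sum_K\alpha^{m-k(K)}W_K$.*

*Proof.* For a set $A$ of indices put $p_A=\prod_{i\in A}p_{\rho_i}$. A power sum is killed by every mixed derivative, so each term of $\partial_Ip_A$ differentiates exactly $|I|$ factors. Therefore (4) gives

$$D_mp_A=\sum_{A'\subseteq A}\alpha^{m-|A'|}\,\Gamma_{A'}\,p_{A\setminus A'},$$

where $\Gamma_{A'}$ depends only on the factors in $A'$, and not on $\alpha$.

The Leibniz rule for matrices gives $\operatorname{Det}_mp_A=\sum_{A'\subseteq A}\Gamma'_{A'}\,p_{A\setminus A'}$. Here $\Gamma'_{A'}$ collects the terms of $\operatorname{Det}_mp_{A'}$ in which every trace is differentiated. Comparing the two formulas at $\alpha=1$, we get $\Gamma_A=\Gamma'_A$ by induction on $|A|$. □

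## 4. The Cayley operator in three variables

We write a $3\times3$ matrix as

$$Z=\begin{pmatrix}Y&b\\ a&c\end{pmatrix},$$

where $Y$ is a $2\times2$ matrix, $a$ is a row and $b$ is a column. The polynomials invariant under conjugation by $GL_2$, with coefficients in $\mathbb Q[\alpha]$, form the polynomial ring $\mathcal R$ on

$$c,\qquad t=\operatorname{tr}Y,\qquad d=\det Y,\qquad u=ab,\qquad v=aYb .$$

The elementary symmetric functions of $Z$ are

$$e_1=c+t,\qquad e_2=ct+d-u,\qquad e_3=cd-tu+v.\tag{6}$$

An element of $\mathcal R$ is determined by its values at $Y=\operatorname{diag}(y_1,y_2)$. There it is a function of $c$, the $y_i$, and the products $w_i=a_ib_i$, with $u=w_1+w_2$ and $v=y_1w_1+y_2w_2$.

The derivatives $\partial_d,\partial_v$ refer to the first system of coordinates, and $\partial_{y_i},\partial_{w_i}$ to the second. We also denote them by subscripts. Note that $\partial_v=(\partial_{w_1}-\partial_{w_2})/(y_1-y_2)$. Put $E_i=w_i\partial_{w_i}$ and $E=E_1+E_2$.

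Expansion along the last row and column gives

$$\operatorname{Det}_3=\partial_c\operatorname{Det}_2+L,\qquad \operatorname{Per}_3=\partial_c\operatorname{Per}_2+L^+,\qquad L=\sum_{i,j}\partial_{b_i}\partial_{a_j}\partial^{(ij)}.\tag{7}$$

Here

$$\partial^{(11)}=-\partial_{Y_{22}},\qquad\partial^{(22)}=-\partial_{Y_{11}},\qquad\partial^{(12)}=\partial_{Y_{21}},\qquad\partial^{(21)}=\partial_{Y_{12}},$$

and $L^+$ is $L$ without the signs. For $g\in\mathcal R$ and diagonal $Y$ we have

$$\partial^{(11)}g=-g_{y_2},\quad\partial^{(22)}g=-g_{y_1},\quad\partial^{(12)}g=a_2b_1g_v,\quad\partial^{(21)}g=a_1b_2g_v.\tag{8}$$

*Definition.* We put $\Delta_\alpha=\operatorname{Det}_2+(\alpha-1)\partial_d$ and

$$L_\alpha=-(E_1+\alpha)\partial_{w_1}\partial_{y_2}-(E_2+\alpha)\partial_{w_2}\partial_{y_1}+2(E_1+\alpha)(E_2+\alpha)\partial_v.\tag{9}$$

By (8), $L_1$ agrees with $L$ on $\mathcal R$. Hence

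$$L_\alpha=L+(\alpha-1)B+2(\alpha^2-1)\partial_v,\qquad B=-\partial_{w_1}\partial_{y_2}-\partial_{w_2}\partial_{y_1}+2E\partial_v.\tag{10}$$

4.1. THEOREM. *The operators $\Delta_\alpha$ and $L_\alpha$ preserve $\mathcal R$ and commute.*

*Proof.* Put $x=(y_1-y_2)/2$, and pass to the generators $c,t,q,u,s$ of $\mathcal R$, where

$$q=t^2/4-d=x^2,\qquad s=v-tu/2=x(w_1-w_2).$$

In these coordinates $\partial_v=\partial_s$, $\partial_d=-\partial_q$ and $E=u\partial_u+s\partial_s$. The operators $\partial_{w_1},\partial_{w_2}$ become $\partial_u\pm x\partial_s$, and $\partial_{y_1},\partial_{y_2}$ become $\partial_t\pm(x\partial_q+\frac{s}{2x}\partial_s)$. With $\Box=\partial_u^2-q\partial_s^2$ we get

$$w_1\partial_{w_1}^2+w_2\partial_{w_2}^2=u(\partial_u^2+q\partial_s^2)+2s\partial_u\partial_s,$$
$$w_1\partial_{w_1}^2-w_2\partial_{w_2}^2=\tfrac sx(\partial_u^2+q\partial_s^2)+2xu\,\partial_u\partial_s,\qquad 4E_1E_2=(u^2-s^2/q)\,\Box .$$

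Substituting in (9), we obtain

$$L_\alpha=(E+\alpha)\big[(2\alpha+1+2q\partial_q+s\partial_s)\partial_s-2\partial_t\partial_u\big]+\big(u\partial_t+s\partial_q+\tfrac12u^2\partial_s\big)\Box .\tag{11}$$

Next write $Y=t/2+\sum x_i\varsigma_i$ in terms of the Pauli matrices, and put $n_i=a\varsigma_ib$. Then $q=|\mathbf x|^2$, $s=\mathbf x\cdot\mathbf n$, $|\mathbf n|^2=u^2$ and $\operatorname{Det}_2=\partial_t^2-\frac14\nabla_{\mathbf x}^2$. The chain rule gives

$$\Delta_\alpha=\partial_t^2-\big(\alpha+\tfrac12+q\partial_q+s\partial_s\big)\partial_q-\tfrac14u^2\partial_s^2 .\tag{12}$$

So both operators preserve $\mathcal R$. Their commutator depends polynomially on $\alpha$. It is therefore enough to show that it vanishes when $2\alpha+1$ is an integer $k\ge2$.

Consider polynomials in $t,u$ and two vectors $\mathbf x,\mathbf n\in\mathbb R^k$. Let $E$ be the Euler operator in $(u,\mathbf n)$, let $\Box=\partial_u^2-\nabla_{\mathbf n}^2$, and let $Q=u^2-|\mathbf n|^2$. Since

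$$\Box(Qf)=Q\,\Box f+4(E+\alpha+1)f,$$

the Bargmann–Todorov operators

$$T_0=2(E+\alpha)\partial_u-u\Box,\qquad T_i=2(E+\alpha)\partial_{n_i}+n_i\Box\quad(1\le i\le k)$$

preserve the ideal $(Q)$. They do not involve $t$ or $\mathbf x$. Hence

$$\partial_t^2-\tfrac14\nabla_{\mathbf x}^2\qquad\text{and}\qquad-\partial_tT_0+\tfrac12\sum_i\partial_{x_i}T_i$$

are commuting operators on the quotient by $(Q)$.

In this quotient $t$, $q=|\mathbf x|^2$, $u$ and $s=\mathbf x\cdot\mathbf n$ are algebraically independent. On polynomials in these four quantities we have

$$\nabla_{\mathbf n}^2=q\partial_s^2,\qquad \mathbf n\cdot\nabla_{\mathbf x}=2s\partial_q+u^2\partial_s,\qquad\nabla_{\mathbf x}\cdot\nabla_{\mathbf n}=(k+2q\partial_q+s\partial_s)\partial_s,$$
$$\nabla_{\mathbf x}^2=(2k+4q\partial_q+4s\partial_s)\partial_q+u^2\partial_s^2 .$$

Thus the two commuting operators act by (12) and (11). □

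4.2. THEOREM. *On polynomials in $t,d$ we have $D_2=\Delta_\alpha$. On polynomials in $e_1,e_2,e_3$ we have $D_3=\partial_c\Delta_\alpha+L_\alpha$.*

*Proof.* Both identities hold at $\alpha=1$, by 2.3 and (7). So it suffices to compare the coefficients of the positive powers of $\alpha$. The coefficient of $\alpha$ in $D_2$ is $-(\partial_{y_1}-\partial_{y_2})/(y_1-y_2)$, which is $\partial_d$ on polynomials in $t,d$.

For the second identity, (4) reads

$$D_3=\partial_1\partial_2\partial_3-\alpha\sum_{k}\partial_k\,\frac{\partial_i-\partial_j}{z_i-z_j}+2\alpha^2\sum_k\frac{\partial_k}{(z_k-z_i)(z_k-z_j)},$$

where $\{i,j,k\}=\{1,2,3\}$. We test it on the generating function $e^\Xi$, with $\Xi=\xi_1e_1+\xi_2e_2+\xi_3e_3$.

The coefficient of $\alpha^2$ multiplies $e^\Xi$ by $2\xi_3$. By (6), so does $2\partial_v$.

The coefficient of $\alpha$ multiplies $e^\Xi$ by

$$\sum_k(\partial_k\Xi\cdot\partial_i\partial_j\Xi+\xi_3)=3\xi_3+3\xi_1\xi_2+e_1\xi_1\xi_3+2e_1\xi_2^2+3e_2\xi_2\xi_3+3e_3\xi_3^2.\tag{13}$$

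We must compare this with $\partial_c\partial_d+B$. Put $\tilde v=tu-v=y_2w_1+y_1w_2$. By (6), the operators $\partial_c\partial_d$, $\ -\partial_{w_1}\partial_{y_2}-\partial_{w_2}\partial_{y_1}$ and $2E\partial_v$ multiply $e^\Xi$, respectively, by

$$\xi_3+\xi_1\xi_2+c\,\xi_1\xi_3+t\,\xi_2^2+(ct+d)\xi_2\xi_3+cd\,\xi_3^2,$$
$$2\xi_3+2\xi_1\xi_2+t\,\xi_1\xi_3+(2c+t)\xi_2^2+(2ct+2d-u)\xi_2\xi_3+(2cd-\tilde v)\xi_3^2,$$
$$-2u\,\xi_2\xi_3-2\tilde v\,\xi_3^2 .$$

The sum of these three expressions is (13). □

Since $\Delta_\alpha$ commutes with setting $a=b=c=0$, the two theorems give:

4.3. COROLLARY. *For every symmetric polynomial $f$ in three variables,*

$$(D_3^{\,r}f)|_2=\sum_{j=0}^r\binom rj\,D_2^{\,r-j}\Big(\big(L_\alpha^{\,j}\,\partial_c^{\,r-j}f\big)\big|_2\Big).$$

## 5. Webs and their shadows

We now introduce a way of bounding elements of $\mathcal R$ by polynomials with nonnegative coefficients. Put

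$$\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad \eta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\tilde Y=\begin{pmatrix}Y_{22}&-Y_{12}\\-Y_{21}&Y_{11}\end{pmatrix},\quad\hat Y=\begin{pmatrix}Y_{22}&Y_{12}\\Y_{21}&Y_{11}\end{pmatrix}.$$

Then $Y^T\varepsilon=\varepsilon\tilde Y$ and $Y^T\eta=\eta\hat Y$. From now on $p_n$ and $h_n$ are the power sums and complete symmetric functions of the eigenvalues of $Y$, with $p_0=2$ and $h_{-1}=0$.

*Definition.* A *network* is a power of $c$ times a complete contraction of copies of the tensors $Y^i_j$, $b^i$, $a_j$, $\delta^i_j$, $\varepsilon^{ij}$, $\varepsilon_{ij}$ on $\mathbb C^2$. Upper indices are contracted with lower ones, and there must be as many copies of $a$ as of $b$. Its *shadow* is the polynomial obtained by replacing each $\varepsilon$ by $\eta$.

*Definition.* The *atoms* and their shadows are as follows.

| atom | shadow |
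|---|---|
| $c$, and $p_n$ for $n\ge0$ | the same |
| $d$ | $d^+=Y_{11}Y_{22}+Y_{12}Y_{21}$ |
| $S_n=aY^nb$ for $n\geq0$ | the same |
| $\tilde S_n=a\tilde Y^nb$ for $n\ge1$ | $a\hat Y^nb$ |
| $U_n=b^T\varepsilon Y^nb$ for $n\ge1$ | $b^T\eta Y^nb$ |
| $V_n=a\varepsilon(aY^n)^T$ for $n\ge1$ | $a\eta(aY^n)^T$ |

A *web* $G$ is a product of atoms with equally many factors of types $U$ and $V$. Its shadow $G^+$ is the product of their shadows.

Every web lies in $\mathcal R$ and satisfies $\|G\|\le G^+$. Since $d=\frac12\operatorname{tr}Y\tilde Y$ and $d^+=\frac12\operatorname{tr}Y\hat Y$, a web is a scalar multiple of a network, with the corresponding shadow.

*Definition.* For $f\in\mathcal R$ we write $f\prec F$ if there are webs $G_i$, rational numbers $\gamma_i$ and integers $n_i\ge0$ such that

$$f=\sum_i\gamma_i\,\alpha^{n_i}G_i,\qquad \sum_i|\gamma_i|\,G_i^+\le F .$$

This relation is compatible with sums, with products and with $\partial_c$. It is preserved when $f$ is multiplied by $\pm\alpha^n$, and it implies $\|f\|\le F$. Also, since $h_n=\sum_{|\mu|=n}p_\mu/\zeta_\mu$, we have

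$$h_n\prec h_n.\tag{14}$$

5.1. LEMMA. *If $f$ is a network with shadow $F$, then $f\prec F$.*

*Proof.* Each tensor has at most two indices, so the network is a union of cycles and paths. In each of these we move all copies of $\varepsilon$ to one end, using $Y^T\varepsilon=\varepsilon\tilde Y$ and $\varepsilon^2=-1$. Up to sign we obtain

$$\operatorname{tr}W,\qquad aWb,\qquad b^T\varepsilon Wb\qquad\text{or}\qquad a\varepsilon(aW)^T,$$

where $W$ is a word in $Y$ and $\tilde Y$. The same steps turn the shadow into the same expression in $\eta$ and $\hat Y$.

Now $Y\tilde Y=\tilde YY=d$, while $Y\hat Y\ge d^+I$ and $\hat YY\geq d^+I$ entrywise. So we may replace two adjacent unlike letters by the atom $d$ without increasing the shadow. Eventually $W$ is a power of $Y$ or of $\tilde Y$. Except in $aWb$, replacing $\tilde Y$ by $Y$ changes at most the sign, and leaves the shadow unchanged. Thus $f$ is zero, or is $\pm G$ for a web $G$ with $G^+\le F$. □

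5.2. PROPOSITION. *For $m\ge3$ we have $(D_mp_\rho)|_3\prec(\operatorname{Per}_mp_\rho)|_3$, where $p_\rho$ is the power sum of an $m\times m$ matrix.*

*Proof.* Each $W_K$ in Lemma 3.3 is a contraction of the undifferentiated copies of $Z$ with two alternating tensors of rank $m$. Restrict $Z$ to the $3\times3$ block. Group the summands by specifying which summation indices exceed $2$, together with their values.

In a nonzero group, each alternating tensor has exactly two unspecified indices and becomes $\pm\varepsilon$. Each copy of $Z$ becomes $Y$, $a$, $b$ or $c$. So the group is a network, up to sign. Its shadow is the corresponding group in the Leibniz expansion of $\operatorname{Per}_mp_\rho$. Now apply Lemmas 3.3 and 5.1. □

## 6. Comparison with the permanent

The aim of this section is the following result.

6.1. THEOREM. *If $f\prec F$, then $L_\alpha f\prec L^+F$.*

Since $L^+$ preserves inequalities, we may assume that $f$ is a web $G$ and that $F=G^+$. We begin with some terminology.

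By the Leibniz rule, $LG$ is a sum of *terms*, one for each choice of an occurrence of $b$, an occurrence of $a$, and an occurrence of $Y$ or $\tilde Y$. We have

$$L=-\sum\varepsilon_{ik}\varepsilon_{jl}\,\partial_{b_i}\partial_{a_j}\partial_{Y_{kl}},$$

and $L^+$ is the same sum with $\eta$ in place of $\varepsilon$ and without the sign. Hence each term is a multiple of a network, and the shadows of the terms add up to $L^+G^+$.

Consider a set of terms with sum $T$ and total shadow $T^+$. We call $X$ a *part* of this set if we can write $T^+=F_1+F_2$ with $X\prec F_1$ and $T-X\prec F_2$. By Lemma 5.1, the sum of any subset is a part. Parts of disjoint sets can be added, and a part remains a part when everything is multiplied by a web.

Pair off the atoms of types $U$ and $V$ in $G$ in any way. Then $G$ is a product of *factors* of three kinds:

- *closed* factors $c$, $d$, $p_n$;
- *simple* factors $S_n$, $\tilde S_n$;
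- *double* factors $U_mV_n$.

Simple and double factors will be called *open*. At diagonal $Y$ we have

$$S_n=y_1^nw_1+y_2^nw_2,\qquad\tilde S_n=y_2^nw_1+y_1^nw_2,$$
$$U_m=(y_2^m-y_1^m)\,b_1b_2,\qquad V_n=(y_2^n-y_1^n)\,a_1a_2 .$$

In particular, an open factor has degree at most one in each $w_i$. Moreover

$$(S_n)_v=h_{n-1},\qquad(\tilde S_n)_v=-h_{n-1},\qquad U_mV_n=h_{m-1}h_{n-1}U_1V_1.$$

For factors or atoms $f,g,k$, not necessarily distinct, let $[f,g;k]$ denote the set of terms in which $b$ is taken from $f$, $a$ from $g$, and $Y$ from $k$. The same symbol denotes the sum of these terms. We omit the factors which are not differentiated.

The operator $B$ has order two, so

$$BG=\sum_f(Bf)\,\frac Gf+\sum_{f\neq g}B(f,g)\,\frac{G}{fg},\qquad B(f,g)=-f_{w_1}g_{y_2}-f_{w_2}g_{y_1}+2(Ef)\,g_v .\tag{15}$$

The sums run over the factors of $G$ and over ordered pairs of distinct factors. If $f$ is closed, then $Bf$, $f_v$ and $B(f,g)$ all vanish.

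6.2. LEMMA. *Let $f$ and $g$ be distinct factors, with $f$ open.*

(i) *We have $[f,f;f]=2f_v+Bf$.*

(ii) *We have $B(f,g)=[f,f;g]+2fg_v$.*

(iii) *If $f$ is simple and $g=UV$ is double, then $[f,V;U]+[U,f;V]=[f,f;g]+2fg_v-2gf_v$.*

*Proof.* We compute at diagonal $Y$.

(i) We have $E_1\partial_{w_1}f=E_2\partial_{w_2}f=0$. Also $E_1E_2f_v=0$, since $f_v$ has degree at most one in $w$. Now use (9) with $\alpha=1$.

(ii) By (8),

$$[f,f;g]=-f_{w_1}g_{y_2}-f_{w_2}g_{y_1}+2(E_1E_2f)\,g_v.$$

For simple $f$ we have $Ef=f$ and $E_1E_2f=0$. For double $f$ we have $Ef=2f$ and $E_1E_2f=f$. In both cases the claim follows from (15).

(iii) Write $f=f_1w_1+f_2w_2$, $U=\varphi\,b_1b_2$ and $V=\psi\,a_1a_2$, and put $h=\varphi/(y_2-y_1)$. Then $\partial^{(12)}U=hb_1^2$ and $\partial^{(21)}U=-hb_2^2$. Therefore

$$[f,V;U]=-\psi w_1w_2(f_1\varphi_{y_2}+f_2\varphi_{y_1})+h\psi(f_1w_1^2-f_2w_2^2).$$

The first summand is $V\cdot[f,f;U]$. The second is $fg_v-gf_v$, because $g_v=h\psi(w_1-w_2)$ and $gf_v=h\psi(f_2-f_1)w_1w_2$.

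The transposition $Z\mapsto Z^T$ fixes $\mathcal R$, commutes with $L$ and $L^+$, and exchanges $U_n$ with $V_n$. So we also have $[U,f;V]=U\cdot[f,f;V]+fg_v-gf_v$. Adding the two formulas proves (iii). □

6.3. LEMMA.

(i) *For any atoms $U=U_m$ and $V=V_n$, the polynomial $(UV)_v$ is a part of $[U,V;U]$, and also of $[U,V;V]$.*

(ii) *If $f$ is simple and $g$ is another open factor, then $f_v\cdot Eg$ is a part of $[f,g;f]$, and also of $[g,f;f]$.*

(iii) *If $f$ is open, then $2f_v$ is a part of $[f,f;f]$.*

*Proof.* By transposition, it suffices to prove the first statement in each of (i) and (ii).

Let $\mathbf e_1,\mathbf e_2$ be the standard column vectors. Then $\partial^{(ij)}Y=\mathbf e_j\mathbf e_i^T-\delta_{ij}I$ and $\partial^{(ij)}\tilde Y=-\mathbf e_j\mathbf e_i^T$. Hence

$$\sum_i\big(\partial^{(ij)}Y^n\big)\mathbf e_i=\sum_{k+l=n-1}Y^k\tilde Y^l\mathbf e_j=h_{n-1}\mathbf e_j,\tag{16}$$

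$$\sum_i\big(\partial^{(ij)}\tilde Y^n\big)\mathbf e_i=-\sum_{k+l=n-1}p_l\,\tilde Y^k\mathbf e_j=-\big(h_{n-1}+n\tilde Y^{n-1}\big)\mathbf e_j .\tag{17}$$

The last equality in each line is checked on eigenvalues. The matrices $\hat Y$ and $\tilde Y$ have the same characteristic polynomial. So the same calculation shows that the shadow of (17) is exactly $(h_{n-1}+n\hat Y^{n-1})\mathbf e_j$.

(i) Take those terms of $[U,V;U]$ which use the right-hand $b$ in $b^T\varepsilon Y^mb$. By (16), their sum is $h_{m-1}(b_1\partial_{a_2}-b_2\partial_{a_1})V$. At diagonal $Y$ this is $h_{m-1}(y_2^n-y_1^n)(w_1-w_2)=(UV)_v$.

(ii) If $f=S_n$, then (16) shows that the whole sum $[f,g;f]$ equals $h_{n-1}Eg$. If $f=\tilde S_n$, then by (17) the sum and its total shadow are

$$-h_{n-1}Eg-n\sum_j(a\tilde Y^{n-1})_j\,\partial_{a_j}g,\qquad h_{n-1}\sum_ja_j\partial_{a_j}g^++n\sum_j(a\hat Y^{n-1})_j\,\partial_{a_j}g^+ .$$

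Corresponding summands are related by $\prec$. For the first pair this follows from (14), and for the second from Lemma 5.1.

(iii) If $f=S_n$, then $[f,f;f]=2h_{n-1}=2f_v$ by (16). If $f=\tilde S_n$, then by (17) the sum is $-2h_{n-1}-np_{n-1}$ and its total shadow is $2h_{n-1}+np_{n-1}$, so (14) applies. If $f=UV$, we add the two parts given by (i). □

*Proof of Theorem 6.1.* We shall find decompositions

$$LG=X_0+X_1+X_2,\qquad L^+G^+=F_0+F_1+F_2,\qquad X_i\prec F_i,$$

with $X_1=BG$ and $X_2=2G_v$. Then (10) gives $L_\alpha G=X_0+\alpha X_1+\alpha^2X_2\prec L^+G^+$, as required.

We sort the terms of $LG$ according to the set of factors which they differentiate. Terms involving three different factors are put in $X_0$.

Consider the terms involving a single factor $f$, which must be open. By Lemmas 6.2(i) and 6.3(iii), they split into the parts $2f_v$ and $Bf$. We put these in $X_2$ and $X_1$, respectively. This accounts for all of $2G_v$, and for the first sum in (15).

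It remains to show that, for any two factors $f$ and $g$, the sum

$$\Sigma=B(f,g)+B(g,f)$$

is a part of the set of terms involving exactly $f$ and $g$. This part then goes into $X_1$, and its complement into $X_0$. If both factors are closed, there is nothing to prove. If $f$ is open and $g$ is closed, then $\Sigma=[f,f;g]$ by Lemma 6.2(ii).

If both factors are open, then Lemma 6.2(ii) gives

$$\Sigma=[f,f;g]+[g,g;f]+2fg_v+2gf_v ,$$

and there are three cases.

*Both factors are simple.* By Lemma 6.3(ii), $gf_v$ is a part of each of $[f,g;f]$ and $[g,f;f]$. Likewise $fg_v$ is a part of each of $[g,f;g]$ and $[f,g;g]$. These four sets are disjoint from one another, and from $[f,f;g]$ and $[g,g;f]$.

*Both factors are double.* Write $f=UV$ and $g=U'V'$. Each of $UV$, $U'V'$, $UV'$ and $U'V$ is $U_1V_1$ times a polynomial in $t,d$. Therefore

$$fg_v=gf_v=(UV')_v\,U'V=(U'V)_v\,UV'.$$

By Lemma 6.3(i), this polynomial is a part of each of

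$$[U,V';U],\qquad[U,V';V'],\qquad[U',V;U'],\qquad[U',V;V],$$

once the omitted atoms are restored. Again these four sets are disjoint from one another, and from $[f,f;g]$ and $[g,g;f]$.

*The factor $f$ is simple and $g=UV$ is double.* By Lemma 6.2(iii),

$$\Sigma=[g,g;f]+[f,V;U]+[U,f;V]+4gf_v .$$

Since $Eg=2g$, Lemma 6.3(ii) shows that $2gf_v$ is a part of each of $[f,g;f]$ and $[g,f;f]$. The five sets involved are disjoint. □

## 7. Hanlon's conjecture

In two variables the comparison can be made one monomial at a time.

7.1. LEMMA. *If $f\in\mathbb Q[\alpha][t,d]$, then $\|D_2f\|\le\operatorname{Per}_2\|f\|$.*

*Proof.* Regard $f$ as a polynomial in $Y_{11}$, $Y_{22}$ and $\omega=Y_{12}Y_{21}$. Then $\partial_df=-\partial_\omega f$. By Theorem 4.2, $D_2f$ is obtained by applying the rule

$$Y_{11}^iY_{22}^j\omega^k\ \longmapsto\ ij\,Y_{11}^{i-1}Y_{22}^{j-1}\omega^k-k(k-1+\alpha)\,Y_{11}^iY_{22}^j\omega^{k-1}.$$

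The operator $\operatorname{Per}_2$ acts by the same rule, with $+k^2$ in place of $-k(k-1+\alpha)$. □

7.2. THEOREM. *If $\lambda_2\le3$ or $\lambda_2'\le3$, then there is a function $f:R_\lambda\times C_\lambda\to\mathbb N$ for which* (1) *holds.*

*Proof.* By Lemma 3.1 we may assume that $\lambda_2\le3$. By the same lemma and Proposition 3.2, it suffices to prove that

$$\big\|D_{\lambda_\ell}\cdots D_{\lambda_1}p_\rho\big\|\le\operatorname{Per}_{\lambda_\ell}\cdots\operatorname{Per}_{\lambda_1}p_\rho .\tag{18}$$

Suppose first that $m=\lambda_1\ge3$, and let $r$ be the number of further parts equal to $3$. Put

$$g=(D_mp_\rho)|_3,\qquad F=(\operatorname{Per}_mp_\rho)|_3.$$

Then $g\prec F$ by Proposition 5.2, and Theorem 6.1 gives

$$L_\alpha^{\,j}\,\partial_c^{\,r-j}g\ \prec\ (L^+)^j\,\partial_c^{\,r-j}F\qquad(0\le j\le r).$$

We set $a=b=c=0$ and apply Lemma 7.1 $r-j$ times. Using Corollary 4.3 and (7), we obtain

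$$\big\|(D_3^{\,r}g)|_2\big\|\le\sum_j\binom rj\operatorname{Per}_2^{\,r-j}\Big(\big((L^+)^j\partial_c^{\,r-j}F\big)\big|_2\Big)=(\operatorname{Per}_3^{\,r}F)|_2 .$$

Lemma 7.1 carries this inequality through the parts equal to $2$. Since $D_1=\operatorname{Per}_1=\partial/\partial Z_{11}$, it also persists through the parts equal to $1$. This proves (18).

If $\lambda_1\le2$, we start from $\|p_\rho\|=p_\rho$ and use only these last two steps. □

A partition fails the hypothesis of the theorem exactly when it contains $(4,4,2,2)$. In particular:

7.3. COROLLARY. *Hanlon's conjecture holds for all partitions with at most three rows, for all partitions with at most three columns, and for all partitions of size at most $11$.*

*Remark.* Section 3 applies to every $\lambda$, so the full conjecture is equivalent to (18). The restriction on $\lambda$ comes from the use of a $2\times2$ block $Y$, for which every network is a union of paths and cycles. For a larger block the alternating tensor has three or more indices, and we know no analogue of Theorem 6.1.
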